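\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gL}{\varLambda}
\newcommand{\gG}{\varGamma}
\newcommand{\gD}{\varDelta}
\newcommand{\gX}{\varXi}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Characterization of model sets by random sampling}
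\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the clusters that a point set shows on a sparse random set of
sites. The exponential growth rate of this count is shown to equal the
gap between the densities of the regular model sets that approximate the
point set from outside and from inside. This holds for every point set
dynamical system that is the support of an ergodic measure. The vanishing
of the rate replaces the conditions in the theorem of Baake, Lenz and
Moody: the Meyer property, strict ergodicity, pure point spectrum and
continuity of the eigenfunctions all follow from it. The method also
characterizes weak model sets of maximal density.
\end{abstract}

\maketitle

\section{Introduction}

A model set in a locally compact Abelian (LCA) group $G$ is obtained by
projecting those points of a lattice in $G\times H$ whose second
coordinate falls into a window $W\subset H$. It is regular if $\partial W$
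is a null set, and it is then the standard idealization of a quasicrystal
\cite{Meyer,Sch}. Since only the projected points can be observed, one
would like to recognize regular model sets without knowing the lattice or
the window.

Baake, Lenz and Moody \cite[Thm.~1]{BLM} did this in terms of the hull.
They proved that a point set dynamical system over a $\sigma$-compact LCA
group belongs to a repetitive regular model set precisely when
\begin{itemize}
\item[(1)] it consists of Meyer sets,
\item[(2)] it is minimal and uniquely ergodic,
\item[(3)] its spectrum is pure point and its eigenfunctions are
continuous, and
\item[(4)] these eigenfunctions separate almost all of its points.
\end{itemize}
Lee and Moody \cite{LM} treated coloured sets. Aujogue \cite{Auj} showed
that, among repetitive Meyer sets in $\RR^d$, almost automorphy singles out
the model sets, regular or not. For minimal $\ZZ$-actions,
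Garc\'ia-Ramos, J\"ager and Ye \cite{GJY} identified (2)--(4) with
diam-mean equicontinuity. Lenz, Richard and Strungaru \cite{LRS} proved
that a Meyer set is a regular model set if and only if it is an almost
periodic pattern. Each of these criteria assumes some form of almost
periodicity, and those for point sets also assume (1). The latter is not
a formality, because a model set can be topologically conjugate to a set
of finite local complexity that is not Meyer \cite{KS}.

Counting patterns has so far given information in one direction only. The
pattern entropy of a model set is at most a multiple of the measure of
$\partial W$ \cite{HR}, but it can vanish for irregular model sets
\cite{BJL,FGJO}. Every irregular model set has an infinite set of sites on
which all patterns occur, but so do some regular ones
\cite[Thm.~3.1]{FGJO}. We show that an exact criterion emerges when the
patterns are counted on \emph{typical} sparse sets of sites.

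Let $(\XX,G)$ be a point set dynamical system, let
$\gX=\{\gG\in\XX:0\in\gG\}$, and let $\gD$ be the union of all
$\gG\in\gX$. For $S\subset G$, put
\[
   N(S)\;=\;\bigl|\{\gG\cap S:\gG\in\gX\}\bigr| .
\]
Fix a van Hove sequence $(A_n)$, and form a random set $S_{n,\lambda}$ by
keeping each site of $\gD\cap A_n$ independently with probability
$\lambda/\theta_G(A_n)$, where $\theta_G$ is Haar measure. The
\emph{sampling entropy} is
\[
   \ent(\XX)\;=\;\inf_{\lambda>0}\,\liminf_{n\to\infty}\,
   \frac1\lambda\,\EE\log_2 N(S_{n,\lambda})\;\in\;[0,\infty].
\]
For a point set $\gL$, let $d^+(\gL)$ be the infimum of the densities of
the regular model sets that contain $\gL$, and $d^-(\gL)$ the supremum of
the densities of those contained in $\gL$. All cut and project schemes
are admitted here. If there is no such model set, then $d^+(\gL)=\infty$
or $d^-(\gL)=0$, respectively. Our main result reads as follows.

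\begin{theorem}\label{main}
Let $G$ be a non-compact, $\sigma$-compact LCA group. Let $(\XX,G)$, with
$\XX\ne\{\varnothing\}$, be a point set dynamical system that is the
support of an ergodic probability measure $\mu$. Then, every $\gL\in\XX$
with dense orbit satisfies
\[
   \ent(\XX)\;=\;d^+(\gL)-d^-(\gL).
\]
Moreover, $\XX$ is the hull of a repetitive regular model set if and only
if\/ $\ent(\XX)=0$.
\end{theorem}

Every minimal system is the support of an ergodic measure. Thus, of
(1)--(4), only a weak form of minimality is retained, and everything else
follows from one counting condition. The formula also measures how badly
(4) fails when it does. For a minimal Meyer system, $\ent(\XX)$ is the
density of the sites whose occupation the continuous eigenfunctions leave
undecided. For a repetitive model set, it is the measure of $\partial W$
times the density of the lattice.

The proof has three parts. First, finiteness of the entropy is used to
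build a cut and project scheme. Next, an ergodic joining of $\XX$ with the
torus of this scheme provides an inner and an outer window. Finally, we
show that all patterns occur on a typical finite set of sites taken from
between the two windows. This is the main step.

Several ideas have earlier sources. The definition of $\ent$ adapts the
entropy of Vapnik and Chervonenkis \cite{VC}, and Theorem~\ref{main} is a
topological counterpart of Kushnirenko's description of pure point
spectrum by sequence entropy \cite{Kus}. Talagrand related Riemann
measurability of a function on a compact group to properties of its
family of translates \cite{Tal82}, and uniform laws of large numbers to
the shattering of random tuples \cite{Tal87}. Internal groups are
constructed as completions in \cite{BM}, and ours is akin to the universal
scheme of \cite{LRS}. For Delone sets in $\RR^d$, the passage from a
difference set of finite upper uniform density to the Meyer property is in
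\cite{LO,Kon}; compare \cite{Hru} for general groups. The closest
precursor of our main step is \cite{FGJO}, where overlapping translates of
the boundary of a given window yield one infinite shattered set. We combine
this idea with the convolution argument known from sumsets \cite{BFW}.

Section~\ref{defs} fixes the notation, and Section~\ref{outline} lists the
further results. Sections~\ref{cps}--\ref{upper} contain the estimates, and
the remaining sections draw the conclusions.

\section{Basic definitions}\label{defs}

\subsection{Averages}
Throughout, $G$ is as in Theorem~\ref{main}, and $(A_n)$ is a van Hove
sequence of open, relatively compact sets \cite[Sec.~2.1]{BLM}, not
necessarily nested. Then, $a_n:=\theta_G(A_n)\to\infty$, and $(A_n-t_n)$ is
van Hove for any $t_n\in G$. For a function $f$ with locally finite
support, write
\[
   \M_n(f)\;=\;\frac1{a_n}\sum_{s\in A_n}f(s).
\]
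Sets are identified with their indicator functions, and
$\dens(E)=\lim_n\M_n(E)$. A \emph{mean} $m$ is the limit of the $\M_n$
along a free ultrafilter. Suppose that $f$ is bounded and supported on
finitely many uniformly discrete sets. By the van Hove property,
$\M_n(f)$ is then bounded, and it changes by $o(1)$ when $f$ is translated.
So, $m$ is translation invariant on such functions.

\subsection{Point set dynamical systems}
In the \emph{local topology}, two uniformly discrete sets are close if they
agree on a large compact set after a small translation. A \emph{point set
dynamical system} is a compact, translation invariant set $\XX$ of
uniformly discrete subsets of $G$. The \emph{hull} of a point set is the
closure of its orbit. Measures are regular, and ergodicity means that
invariant $L^2$-functions are constant. From now on, $\XX$ and $\mu$ are as
in Theorem~\ref{main}.

\begin{fact}\label{flc}
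The set $\gD$ is locally finite, and the group $L$ that it generates is
countable. Almost every element of\/ $\XX$ has dense orbit. If
$\gL\in\gX$ has dense orbit, then $\gD=\gL-\gL$, and each $\gG\in\gX$
agrees on any given compact set with some $\gL-x$, where $x\in\gL$.
\end{fact}

\begin{proof}
Let $K$ be a compact neighbourhood of $0$. By compactness, there are
finitely many $\gG_i$ such that each $\gG\in\XX$ agrees on $K$ with some
$v+\gG_i$, where $v\in K$. If $0\in\gG$, then $-v\in\gG_i$, which leaves
finitely many choices for $v$. So, there are only finitely many clusters
$\gG\cap K$ with $\gG\in\gX$. The elements of $\XX$ in which a given
cluster occurs form a non-empty, open, invariant set, which has full
measure. Countably many clusters suffice, and
$\mu(\{\varnothing\})=0$, so almost every orbit is dense. The last claim
follows from the definition of the topology.
\end{proof}

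In particular, the elements of $\XX$ are uniformly discrete with a common
neighbourhood of $0$. By invariance, there is a number $\dens(\mu)>0$ with
$\int|\gG\cap A_n|\dd\mu(\gG)=\dens(\mu)\,a_n$.

\subsection{Cut and project schemes and model sets}
A \emph{cut and project scheme} (CPS) $(G,H,\LL)$ consists of an LCA group
$H$ and a lattice $\LL\subset G\times H$ that projects injectively to $G$
and densely to $H$. We write its points as $(s,s^\star)$, and put
$\oplam(E)=\{s:s^\star\in E\}$ for $E\subset H$. This set is uniformly
discrete if $E$ is relatively compact, and relatively dense if $E$ has
interior points. A \emph{model set} is a translate of $\oplam(W)$, where
the window $W=\overline{W^\circ}$ is compact and non-empty. The window and
the model set are \emph{regular} if $\theta_H(\partial W)=0$. A model set
is repetitive if no $s^\star$ lies in $\partial W$ \cite[Sec.~2.4]{BLM}.

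\begin{fact}[Uniform distribution \cite{Sch,Moo}]\label{ud}
If $\phi\in C_{\mathrm c}(H)$, or if $\phi$ is the indicator function of a
relatively compact set with null boundary, then
$\M_n\bigl(\phi(s^\star)\bigr)\to\dens(\LL)\int\phi\dd\theta_H$.
\qed
\end{fact}

If $K\subset O\subset H$, with $K\neq\varnothing$ compact and $O$ open,
there is a regular window inside $O$ with $K$ in its interior. Indeed, take
the closure of $\{\phi>c\}$ for a Urysohn function $\phi$ and any
$c\in(0,1)$ outside a countable set. We use this freely to approximate
open sets from inside and compact sets from outside.

\subsection{Random sets of sites}
Besides $N(S)$, we consider
\[
   c^+(S)=\max_{\gG\in\gX}|\gG\cap S|
   \qquad\text{and}\qquad
   c^-(S)=\min_{\gG\in\gX}|\gG\cap S| .
\]
All three depend only on $S\cap\gD$. We may therefore, and shall, draw
$S=S_{n,\lambda}$ from the whole of $L\cap A_n$. For locally finite
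$E\subset L$, the variable $|S\cap E|$ is binomial with mean
$\lambda\M_n(E)$, and its variance is at most its mean. A random variable
$\Phi=\Phi_{n,\lambda}$ has \emph{rate} $c$ if both
$\lambda^{-1}\liminf_n\EE\,\Phi$ and $\lambda^{-1}\limsup_n\EE\,\Phi$ tend
to $c$ as $\lambda\to\infty$.

A family of point sets \emph{shatters} a finite set if it cuts out all of
its subsets. A tuple is shattered if its entries are distinct and form a
shattered set.

\section{Outline and summary of the results}\label{outline}

Write $d^\pm=d^\pm(\gL)$ for some $\gL\in\XX$ with dense orbit. The
formula of Theorem~\ref{main} is one of three, which also show that these
numbers do not depend on $\gL$.

\begin{theorem}\label{rates}
The variable $\log_2N(S)$ has rate $d^+-d^-=\ent(\XX)$, and $c^+(S)$ has
rate $d^+$. If $d^+<\infty$, then $c^-(S)$ has rate $d^-$, and all elements
of\/ $\XX$ are subsets of model sets.
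\end{theorem}

So, the entropy does not depend on $(A_n)$. For the hull of a repetitive
Delone set, it is finite exactly when the set is contained in a model set,
that is, when the set is Meyer \cite{Meyer}. The case of zero entropy can
be described in several ways.

\begin{theorem}\label{equiv}
The following assertions are equivalent.
\begin{itemize}
\item[(i)] $\XX$ is the hull of a repetitive regular model set.
\item[(ii)] $\ent(\XX)=0$.
\item[(iii)] For some $d\in\RR$, the variable
$\max_{\gG\in\gX}\bigl|\,|\gG\cap S|-\lambda d\,\bigr|$ has rate $0$.
\item[(iv)] $\liminf_n\M_n(\gD)<\infty$, and the continuous eigenfunctions
separate $\mu$-almost every element of\/ $\XX$ from all others.
\end{itemize}
\end{theorem}

Assertion (iii) says that a random sample estimates the density uniformly
over the hull. Assertion (iv) keeps only (4) and a weak form of (1), so
(iv) $\Rightarrow$ (i) contains the sufficiency part of \cite[Thm.~1]{BLM}.
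Its quantitative form is the next result. Let $\partial\gG$ be the set of
those $t\in G$ that lie in some, but not all, of the elements of $\XX$
which no continuous eigenfunction separates from $\gG$.

\begin{theorem}\label{undecided}
If\/ $\XX$ is minimal and\/ $\ent(\XX)<\infty$, every compact $A\subset G$
satisfies
\[
   \int|\partial\gG\cap A|\dd\mu(\gG)\;=\;\ent(\XX)\,\theta_G(A).
\]
\end{theorem}

\begin{coro}\label{boundary}
The hull of a repetitive model set with CPS\/ $(G,H,\LL)$ and window $W$
has sampling entropy $\dens(\LL)\,\theta_H(\partial W)$.
\end{coro}

For any CPS and any compact $W\subset H$, the \emph{Mirsky measure} is the
image of the Haar measure of $(G\times H)/\LL$ under
$(t,h)+\LL\mapsto t+\oplam(W-h)$. Its typical points are the weak model
sets of maximal density \cite{BHS,KR}, such as the visible points of a
lattice. They are characterized by the upper half of (iii).

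\begin{theorem}\label{weak}
The measure $\mu$ is the Mirsky measure of a compact window if and only if
$c^+(S)$ has rate $\dens(\mu)$.
\end{theorem}

Finally, Section~\ref{crystal} shows that the expectation of $\log_2N(S)$
stays bounded as $\lambda\to\infty$ exactly for crystals.

In Sections~\ref{cps}--\ref{shatter}, we work under the following
finiteness assumption.
\begin{itemize}
\item[\textbf{(F)}] For some $\lambda>0$, at least one of
$\liminf_n\EE\log_2N(S)$ and $\liminf_n\EE\,c^+(S)$ is finite.
\end{itemize}

\section{Consequences of finite entropy: A cut and project scheme}
\label{cps}

Let $\gL\in\gX$ have dense orbit, and let $m$ be a mean. We call a
uniformly discrete set $E\subset L$ \emph{tight} if, for each $\eps>0$,
there is a finite $F\subset\gL$ with
\[
   m\bigl((E-x)\setminus(E-F)\bigr)<\eps\qquad\text{for all }x\in\gL .
\]

\begin{lemma}\label{tight}
One can choose $\gL$ and $m$ so that $m(\gL)>0$ and $\gL$ is tight.
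\end{lemma}

\begin{proof}
Pass to a subsequence along which one of the expectations in (F) is
bounded. The functions $\gG\mapsto\M_n(\gG)$ are uniformly bounded, with
integral $\dens(\mu)$. By Fatou's lemma, $\limsup_n\M_n(\gG)>0$ on a set of
positive measure. So, there are a $\gL\in\gX$ with dense orbit and a mean
$m$ along this subsequence with $m(\gL)>0$.

If $\gL$ is not tight, we can pick $x_1,x_2,\ldots\in\gL$ recursively so
that the disjoint sets $E_j=(\gL-x_j)\setminus\bigcup_{i<j}(\gL-x_i)$ all
satisfy $m(E_j)\ge\eps$, for one $\eps>0$. Since $\gL-x_j\in\gX$, we have
\[
   c^+(S)\ge\max_{j\le J}|S\cap E_j|
   \qquad\text{and}\qquad
   N(S)\ge\bigl|\{j\le J:S\cap E_j\ne\varnothing\}\bigr| .
\]
For fixed $J$, the variables $|S\cap E_j|$ converge in law, along the
ultrafilter, to independent Poisson variables with means at least
$\lambda\eps$. Letting $J\to\infty$, we see that both expectations in (F)
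are unbounded, a contradiction.
\end{proof}

Give $L$ the group topology defined by \emph{all} invariant pseudo-metrics
for which $\gD$ is totally bounded. Let $H$ be the Hausdorff completion,
with canonical map $s\mapsto s^\star$. Then, $\overline{\gD^\star}$ is
compact. For a unitary representation $T$ of $L$, let $\cK$ be the set of
vectors $u$ for which $\{T_su:s\in\gD\}$ is precompact. This is a closed
invariant subspace. For $u\in\cK$, the pseudo-metric $\|T_su-T_tu\|$ is one
of those just used, so $T|_\cK$ extends to a strongly continuous
representation of $H$. The next lemma is a variant of the
Koopman--von Neumann argument, and holds for any van Hove sequence.

\begin{lemma}\label{split}
If $E$ is tight, then
$m\bigl(1_E(s)\,|\langle T_sg,f\rangle|^2\bigr)=0$ for all $g$ and all
$f\perp\cK$.
\end{lemma}

\begin{proof}
For $I$ inside a finite union of $L$-translates of $E$, define a positive
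operator $Q_I$ by
\[
   \langle Q_Iu,u'\rangle=
   m\bigl(1_I(s)\,\langle u,T_sg\rangle\langle T_sg,u'\rangle\bigr).
\]
It is additive in $I$. By Bessel's inequality, its trace is at most
$m(I)\|g\|^2$, so it is compact. Invariance of $m$ gives
$T_{-x}Q_Ef=Q_{E-x}T_{-x}f$.

Given $\eps>0$, choose $F$ by tightness, and put $R=Q_{E-F}$. For
$x\in\gL$, the operator $Q_{E-x}$ is the sum of an operator of norm at most
$\eps\|g\|^2$ and an operator between $0$ and $R$. The latter has the form
$R^{1/2}JR^{1/2}$ with $\|J\|\le1$. Hence, all vectors $T_{-x}Q_Ef$ lie
within $\eps\|g\|^2\|f\|$ of the image of one ball under the compact
operator $R^{1/2}$. So, they form a totally bounded set. For an invariant
pseudo-metric on an Abelian group, negatives and sums of totally bounded
sets are totally bounded. As $\gD=\gL-\gL$, we obtain $Q_Ef\in\cK$, and
thus $\langle Q_Ef,f\rangle=0$.
\end{proof}

\begin{prop}\label{scheme}
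With $\LL=\{(s,s^\star):s\in L\}$, the triple $(G,H,\LL)$ is a CPS.
\end{prop}

\begin{proof}
Take $\gL$ and $m$ from Lemma~\ref{tight}. The kernel
$m\bigl((\gL-s)\cap(\gL-t)\bigr)$ on $L$ is invariant and positive
definite. It therefore equals $\langle T_sg,T_tg\rangle$ for some
representation $T$ with cyclic vector $g$, and it vanishes unless
$s-t\in\gD$. Choose $F$ by tightness for $\eps=m(\gL)/2$, and put
$f=\sum_{y\in F}T_yg$. Then, $\langle T_xg,f\rangle\ge m(\gL)/2$ for all
$x\in\gL$. By Lemma~\ref{split}, $f$ is not orthogonal to $\cK$. Hence,
$\cK$ contains a unit vector $u$.

Choose $u'=\sum_{y\in F'}c_yT_yg$, with $F'$ finite, so that
$\|u-u'\|<1/4$. Consider the open set
$O=\{h\in H:\|T_hu-u\|<1/4\}$. If $s^\star\in O$, then
$\|T_su'-u'\|<3/4<\|u'\|$, whence $\langle T_su',u'\rangle\ne0$. This
shows that
\[
   \oplam(O)\;\subset\;\gD+F'-F' .
\]
Since $L^\star$ is dense, $O$ is relatively compact, and $H$ is locally
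compact. Since $\gD$ is locally finite, $\LL$ is discrete.

It remains to prove co-compactness. Let $V\subset G$ be open, non-empty and
relatively compact. The set $\{\gG:\gG\cap V\ne\varnothing\}$ has positive
measure. A maximal family of its pairwise disjoint translates, by $t_i$
say, is thus finite. For each $t\in G$, some $\gG\in\XX$ meets both $V+t$
and one of the $V+t_i$. So, $G=\gD+K$ for a compact $K$. Given
$(t,h)\in G\times H$, choose $s\in L$ with $h-s^\star\in O$, and then
$x\in\gD$ with $t-s-x\in K$. Modulo $\LL$, the point $(t,h)$ then lies in
the relatively compact set $K\times(O-\gD^\star)$.
\end{proof}

We normalize $\theta_H$ by $\dens(\LL)=1$. Lemma~\ref{split} can now be
made uniform in $f$. This is needed because all sites of a sample come
from the same $A_n$.

\begin{lemma}\label{uniform}
If $g\perp\cK$ and $K\subset H$ is compact, then
\[
   \sup_{\|f\|\le1}\M_n\bigl(1_K(s^\star)\,|\langle T_sg,f\rangle|^2\bigr)
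   \;\longrightarrow\;0 .
\]
\end{lemma}

\begin{proof}
Let $E=\oplam(K-K)$. As $E-\gL$ is uniformly discrete, the numbers
$m(E-F)$ with finite $F\subset\gL$ are bounded, for every mean along every
van Hove sequence. Choosing $F$ close to the supremum shows that $E$ is
tight. Apply Lemma~\ref{split} to all sequences $(A_n-t_n)$ and all free
ultrafilters. This gives
\[
   \sup_{t\in G}\,\frac1{a_n}\sum_{s\in E\cap(A_n-t)}
   |\langle T_sg,g\rangle|^2\;\longrightarrow\;0 .
\]
The supremum in the lemma is the norm of the operator
$a_n^{-1}\sum_s\langle\,\cdot\,,T_sg\rangle T_sg$, summed over
$\oplam(K)\cap A_n$. The square of its Hilbert--Schmidt norm is
$a_n^{-2}\sum_{s,t}|\langle T_{s-t}g,g\rangle|^2$, which therefore tends to
$0$.
\end{proof}

\section{Consequences of ergodicity: The two windows}\label{windows}

\subsection{A joining with the torus}
Let $\TT=(G\times H)/\LL$, and put $\iota(t)=(-t,0)+\LL$ and
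$\jmath(h)=(0,h)+\LL$. Then, $\iota(s)=\jmath(s^\star)$ for $s\in L$. Let
$G$ act on $\XX\times\TT$ by $t(\gG,\xi)=(\gG-t,\xi+\iota(t))$. The set
\[
   Z=\bigl\{(\gG,\xi):\xi+\iota(\gG)\subset
   \jmath(\overline{\gD^\star})\bigr\}
\]
is closed and invariant. It contains $\gX\times\{0\}$, and so projects onto
$\XX$. Since $G$ is amenable, the invariant measures on $Z$ that project
to $\mu$ form a non-empty compact convex set. Let $\tilde\mu$ be an extreme
point. It is ergodic, because $\mu$ is, and it projects to Haar measure on
$\TT$. Its support $\tilde\XX$ projects onto both $\XX$ and $\TT$.

Consider the locally compact space
\[
   Y=\{(\gG,h)\in\XX\times H:(\gG,\jmath(h))\in\tilde\XX\}.
\]
The map $\pi(\gG,h)=h$ is proper and onto, and $L$ acts on $Y$ by
$s(\gG,h)=(\gG-s,h+s^\star)$. By the definition of $Z$, each
$(\gG,h)\in Y$ satisfies $\gG\subset L$ and
$\gG^\star+h\subset\overline{\gD^\star}$, and each $\gG\in\gX$ occurs as a
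first coordinate in $Y$. Put
\[
   C_1=\{(\gG,h)\in Y:0\in\gG\}\qquad\text{and}\qquad C_0=Y\setminus C_1 .
\]
The set $C_1$ is compact. It is also open: near one of its points, $\gG$
contains an $s$ close to $0$ with $s^\star$ in a fixed compact set, and this
forces $s=0$. The sets $W_i=\pi(C_i)$ are closed and cover $H$. Define
\[
   W=W_1,\qquad U=H\setminus W_0,\qquad D=W\setminus U=W_0\cap W_1 .
\]
So, $U\subset W$ with $U$ open and $W$ compact. Since $s\in\gG$ is
equivalent to $s(\gG,h)\in C_1$,
\begin{equation}\label{sandwich}
   \oplam(U-h)\;\subset\;\gG\;\subset\;\oplam(W-h)
   \qquad\text{for all }(\gG,h)\in Y .
\end{equation}
Translating $\tilde\mu$ by an element of $\jmath(H)$ merely translates the
$H$-coordinate. As $Z$ will not be used again, we may assume that $0\in W$.

\subsection{The transverse measure}
The map $q(t,(\gG,h))=t(\gG,\jmath(h))$ from $G\times Y$ to $\tilde\XX$ is
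the pull-back of the covering $(t,h)\mapsto\iota(t)+\jmath(h)$ of $\TT$.
Its deck transformations are $(t,y)\mapsto(t-s,sy)$ with $s\in L$. The
lift of $\tilde\mu$ is invariant under them and under translation of the
first coordinate. Consequently, it equals $\theta_G\otimes\nu$, where $\nu$
is an $L$-invariant Radon measure on $Y$ with full support. Moreover,
$\pi_*\nu=\theta_H$, by our normalization.

From now on, $T_sg(y)=g(sy)$ on $L^2(Y,\nu)$. We regard $L^2(H)$ as the
subspace of functions of $\pi$, and write $P$ for the orthogonal
projection onto it.

\begin{lemma}\label{kronecker}
For this representation, $\cK=L^2(H)$.
\end{lemma}

\begin{proof}
Continuity of translation gives $L^2(H)\subset\cK$. We prove the converse
in two steps.

\smallskip\noindent
{\sc Step 1}: \emph{Real $f,g\in C_{\mathrm c}(Y)$ satisfy
$\M_n(\langle T_sg,f\rangle)\to\int f\dd\nu\int g\dd\nu$.}

Take $0\le\varphi\in C_{\mathrm c}(G)$ with integral $1$, and define
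$F_f\in C(\tilde\XX)$ by $F_f(q(t,y))=\sum_s\varphi(t-s)f(sy)$. Then,
$\int F_f\dd\tilde\mu=\int f\dd\nu$. With
$\psi(u)=\int\varphi(t)\varphi(t+u)\dd t$, unfolding gives
\[
   \int F_f(z)\,F_g(uz)\dd\tilde\mu(z)
   \;=\;\sum_{s\in L}\psi(u-s)\,\langle T_sg,f\rangle .
\]
Average over $u\in A_n$. By the mean ergodic theorem, the left side tends
to $\int f\dd\nu\int g\dd\nu$. The function $s\mapsto\langle T_sg,f\rangle$
is bounded and has uniformly discrete support. By the van Hove property,
the right side is therefore $\M_n(\langle T_sg,f\rangle)+o(1)$.

\smallskip\noindent
{\sc Step 2}: \emph{For real $g\in C_{\mathrm c}(Y)$, the projection $g'$
of $g$ onto $\cK$ is $Pg$.}

Let $\phi\in C_{\mathrm c}(H)$. By Lemma~\ref{uniform} for $g-g'$ and
Fact~\ref{ud},
\[
   \M_n\bigl(\phi(s^\star)\langle T_sg,g\rangle\bigr)\;\longrightarrow\;
   \int\phi(z)\,\langle T_zg',g'\rangle\dd z .
\]
On the other hand,
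$\phi(s^\star)\langle T_sg,g\rangle
=\int\phi\bigl(\pi(sy)-\pi(y)\bigr)g(y)g(sy)\dd\nu(y)$.
Approximate $\phi(h'-h)$ uniformly on $\pi(\operatorname{supp}g)^2$ by
finite sums of products of continuous functions of $h$ and of $h'$. The
error is controlled by the bounded sequence
$\M_n(\langle T_s|g|,|g|\rangle)$. By Step 1, the limit thus also equals
$\iint\phi(z)\,Pg(h)\,Pg(h+z)\dd h\dd z$. As $\phi$ is arbitrary, the
continuous functions $\langle T_zg',g'\rangle$ and
$\int Pg(h)Pg(h+z)\dd h$ agree. At $z=0$, this reads $\|g'\|=\|Pg\|$, and
$g'=Pg$ follows. Since $C_{\mathrm c}(Y)$ is dense, the lemma is proved.
\end{proof}

Put $w_1=P1_{C_1}$ and $w_0=1-w_1$. The measure $w_i\theta_H$ is the image
under $\pi$ of $\nu|_{C_i}$. Since $C_i$ is open and $\nu$ has full
support,
\begin{equation}\label{support}
   \operatorname{supp}(w_i\theta_H)=W_i .
\end{equation}
By Lemma~\ref{kronecker}, $g_0:=1_{C_1}-w_1\circ\pi$ is orthogonal to
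$\cK$. For a relatively compact Borel set $B\subset Y$ with $b=P1_B$, and
with $s^{-1}C_i=\{y:sy\in C_i\}$, we have
\begin{equation}\label{corr}
   \nu(B\cap s^{-1}C_i)\;=\;\int b(h)\,w_i(h+s^\star)\dd h
   \;-\;(-1)^i\langle T_sg_0,1_B\rangle .
\end{equation}

\section{Consequences of a gap between the windows: Shattering}
\label{shatter}

We first show that one further site splits a set of positive measure, with
few exceptions.

\begin{lemma}\label{onesite}
Let $K,V\subset H$ be compact, let $i\in\{0,1\}$, and let
$\rho>\sup_{v\in V}\theta_H\bigl(K\setminus(W_i-v)\bigr)$. For each
$\delta>0$, there are $\delta'>0$ and $n_0$ with the following property. If
$n\ge n_0$, and $B\subset\pi^{-1}(V)$ is a Borel set with
$\nu(B)\ge\delta$, then fewer than $\rho a_n$ sites
$s\in\oplam(K)\cap A_n$ satisfy $\nu(B\cap s^{-1}C_i)<\delta'$.
\end{lemma}

\begin{proof}
Otherwise, there are $n_k\to\infty$, sets $B_k\subset\pi^{-1}(V)$ with
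$\nu(B_k)\ge\delta$, and sets $E_k\subset\oplam(K)\cap A_{n_k}$ with
$|E_k|\ge\rho a_{n_k}$, such that $\nu(B_k\cap s^{-1}C_i)<1/k$ for
$s\in E_k$. We take limits in $k$ along a free ultrafilter.

The functions $b_k=P1_{B_k}$ converge weakly in $L^2(H)$ to some $b$ with
$0\le b\le1_V$ and $\int b\ge\delta$. The measures
$\sigma_k=a_{n_k}^{-1}\sum_{s\in E_k}\delta_{s^\star}$ on $K$ converge
weakly as well. By Fact~\ref{ud}, their limit is $\zeta\theta_H$ with
$0\le\zeta\le1_K$, and $\int\zeta\ge\rho$. The functions
$1_V\,w_i(\cdot+z)$ with $z\in K$ form a norm compact subset of $L^2(H)$.
Hence, $\kappa_k(z)=\int b_k(h)w_i(h+z)\dd h$ converges uniformly on $K$ to
$\kappa(z)=\int b(h)w_i(h+z)\dd h$.

Sum \eqref{corr} over $E_k$ and divide by $a_{n_k}$. The norms of the
$1_{B_k}$ are bounded, so the last term contributes $o(1)$, by
Lemma~\ref{uniform} and the Cauchy--Schwarz inequality. Thus,
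$\int\kappa_k\dd\sigma_k\to0$, and
\[
   0\;=\;\int\zeta\,\kappa\dd\theta_H\;=\;\int w_i\,(b*\zeta)\dd\theta_H .
\]
The convolution $b*\zeta$ is non-negative and \emph{continuous}. By
\eqref{support}, it therefore vanishes on all of $W_i$, and not only
where $w_i$ is positive. Consequently,
\[
   0\;=\;\int_{W_i}b*\zeta\dd\theta_H
   \;=\;\int b(v)\int_{W_i-v}\zeta\dd\theta_H\dd v .
\]
So, for some $v\in V$, the function $\zeta$ vanishes almost everywhere on
$W_i-v$. This gives
$\int\zeta\le\theta_H\bigl(K\setminus(W_i-v)\bigr)<\rho$, a contradiction.
\end{proof}

For a neighbourhood $O$ of $0$ in $H$, let $\gX_O$ be the family of all
$\gG$ with $(\gG,h)\in C_1$ for some $h\in O$. It is a non-empty subset of
$\gX$, since $0\in W$. Put $\beta=\theta_H(D)$.

\begin{prop}\label{shattered}
Let $\lambda>0$, $0<\eps<1$ and $O$ be given. There is a regular window
$K\supset D$ with $\theta_H(K)\le\beta+\eps$ such that, for all large $n$,
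the family $\gX_O$ shatters $S\cap\oplam(K)$ with probability at least
$1-2\eps$.
\end{prop}

\begin{proof}
If $\beta=0$, take $K$ of so small a measure that $S\cap\oplam(K)$ is empty
with the required probability. (If $D$ is empty, we allow
$K=\varnothing$.) Let $\beta>0$. Fix an integer $k>\lambda(\beta+1)/\eps$,
and then $0<\rho<\eps$ with $2^{k+2}\rho<\eps\beta$. Choose a regular
window $K\supset D$ with $\theta_H(K\setminus D)<\rho/3$. By continuity of
translation in $L^1(H)$, there is a compact neighbourhood $V\subset O$ of
$0$ with $\theta_H\bigl(D\setminus(D-v)\bigr)<\rho/3$ for all $v\in V$.
Since $D\subset W_0\cap W_1$, Lemma~\ref{onesite} applies to both values of
$i$.

Let $B_0=C_1\cap\pi^{-1}(V)$ and $\delta_0=\nu(B_0)>0$. For $j<k$, let
$\delta_{j+1}$ be a number $\delta'$ that the lemma provides for
$\delta=\delta_j$ and both $i$. Call $(s_1,\dots,s_j)$ \emph{good} if each of
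the $2^j$ sets
\[
   B_0\cap s_1^{-1}C_{i_1}\cap\dots\cap s_j^{-1}C_{i_j}
\]
has measure at least $\delta_j$. Good tuples are shattered by $\gX_O$, and
the empty tuple is good. Let $n$ be large, and let $j<k$. Then, at most
$2^{j+1}\rho a_n$ sites of $\oplam(K)\cap A_n$ fail to extend a given good
$j$-tuple to a good $(j+1)$-tuple, out of at least $\beta a_n/2$ sites in
total. For each $j\le k$, the proportion of $j$-tuples in
$\oplam(K)\cap A_n$ that are not shattered is therefore at most
$2^{k+2}\rho/\beta<\eps$. The same bound holds for $j$-element subsets.

Conditioned on its cardinality, $S\cap\oplam(K)$ is uniformly distributed.
By Markov's inequality, this cardinality exceeds $k$ with probability at
most $\eps$. The claim follows.
\end{proof}

\begin{prop}\label{lower}
For every $\lambda>0$, one has $\liminf_n\EE\log_2N(S)\ge\lambda\beta$, as
well as
\[
   \liminf_n\EE\,c^+(S)\ge\lambda\theta_H(W)
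   \qquad\text{and}\qquad
   \limsup_n\EE\,c^-(S)\le\lambda\theta_H(U).
\]
\end{prop}

\begin{proof}
Let $0<\eps<1$. Choose regular windows $K_1\subset U$ and $K_2$, with
$W\subset K_2^\circ$, such that $U\setminus K_1$ and $K_2\setminus W$ have
measure less than $\eps$. If $U$ is empty, take $K_1=\varnothing$. Choose
$O$ with $K_1+O\subset U$ and $W-O\subset K_2$. By \eqref{sandwich}, every
$\gG\in\gX_O$ lies between $\oplam(K_1)$ and $\oplam(K_2)$. Take $K$ from
Proposition~\ref{shattered}. When $S\cap\oplam(K)$ is shattered by $\gX_O$,
we have $\log_2N(S)\ge|S\cap\oplam(K)|$ and
\[
   c^+(S)\ge|S\cap\oplam(K_1\cup K)|,\qquad
   c^-(S)\le|S\cap\oplam(K_2\setminus K)| .
\]
Here, $\theta_H(K)\ge\beta$, $\theta_H(K_1\cup K)\ge\theta_H(W)-\eps$ and
$\theta_H(K_2\setminus K)\le\theta_H(U)+\eps$. In all cases,
$c^-(S)\le|S\cap\oplam(K_2)|$. For fixed $\lambda$ and large $n$, these
binomial variables have bounded second moments. The exceptional event thus
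changes the expectations by $O(\sqrt\eps\,)$. Use Fact~\ref{ud}, and let
$\eps\to0$.
\end{proof}

\section{Consequences of an enclosing model set: The opposite bounds}
\label{upper}

In this section, (F) is not assumed, $\gL\in\gX$ has dense orbit, and model
sets may come from any CPS.

\begin{lemma}\label{partition}
Let $M$ be a regular model set with $\gL\subset M$ or $M\subset\gL$, and let
$\eps>0$. There are uniformly discrete sets $M^-\subset M\subset M^+$, with
densities within $\eps$ of $\dens(M)$, and a finite partition
$\gL=\bigcup_i\gL_i$ such that $R=\bigcup_i(\gL_i-\gL_i)$ satisfies
$M^-+R\subset M$ and $M+R\subset M^+$.
\end{lemma}

\begin{proof}
Write $M=t+\oplam(W')$. Choose regular windows $K_1\subset W'^\circ$ and
$K_2$, with $W'\subset K_2^\circ$, whose measures are close to that of $W'$.
Put $M^-=t+\oplam(K_1)$ and $M^+=t+\oplam(K_2)$. Choose a neighbourhood $V$
of $0$ with $K_1+V\subset W'$ and $W'+V\subset K_2$, and a non-empty open
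$V_1\subset W'$ with $V_1-V_1\subset V$. It suffices to arrange that
$R\subset\oplam(V)$.

If $\gL\subset M$, cover $W'$ by finitely many translates of $V_1$. If
$M\subset\gL$, the set $I=t+\oplam(V_1)\subset\gL$ is relatively dense, say
$G=I+K$ with $K$ compact. Then, $\gL\subset I+(\gD\cap K)$, and
$\gD\cap K$ is finite. Either covering yields the partition.
\end{proof}

\begin{prop}\label{upperbound}
Let $d^+<\infty$. As $\lambda\to\infty$, one has
$\limsup_n\EE\log_2N(S)\le\lambda(d^+-d^-)+o(\lambda)$,
\[
   \limsup_n\EE\,c^+(S)\le\lambda d^++o(\lambda)
   \qquad\text{and}\qquad
   \liminf_n\EE\,c^-(S)\ge\lambda d^--o(\lambda).
\]
In particular, {\rm(F)} holds.
\end{prop}

\begin{proof}
Let $M_1\subset\gL\subset M_2$ be regular model sets, where $M_1$ may also be
empty. Apply Lemma~\ref{partition} to both, and put $I=M_1^-$ (or
$I=\varnothing$) and $J=M_2^+$. Take a common refinement
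$\gL_1,\dots,\gL_r$ of the partitions, and points $x_i\in\gL_i$. For
$x\in\gL_i$, we then have $I-x_i\subset\gL-x\subset J-x_i$. By
Fact~\ref{flc}, the sets $\gL-x$ produce all traces of $\gX$ on $S$. Hence,
\begin{gather*}
   \log_2N(S)\le\log_2r+\max_i\bigl|S\cap\bigl((J\setminus I)-x_i\bigr)\bigr|,\\
   c^+(S)\le\max_i|S\cap(J-x_i)|,\qquad
   c^-(S)\ge\min_i|S\cap(I-x_i)| .
\end{gather*}
As $n\to\infty$, the means of the binomial variables on the right are at
most $\lambda\,\dens(J\setminus I)+o(1)$, at most
$\lambda\,\dens(J)+o(1)$, and equal to $\lambda\,\dens(I)+o(1)$,
respectively. Their variances are $O(\lambda)$, so taking the maximum or
minimum changes the expectation by $O(\sqrt{r\lambda}\,)$. Let
$\lambda\to\infty$, then $\eps\to0$, and optimize over $M_1$ and $M_2$.
\end{proof}

\section{The proof of Theorems~\ref{main}, \ref{rates} and \ref{equiv}}

Theorem~\ref{main} is contained in the other two. Since $d^\pm$ are
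translation invariant, we may assume that $\gL\in\gX$.

\begin{proof}[Proof of Theorem~\ref{rates}]
If (F) fails, then $\ent(\XX)$ and the rates of $\log_2N$ and $c^+$ are
infinite. Moreover, $d^+=\infty$ by Proposition~\ref{upperbound}, while
$d^-$ is finite. So, the formulas hold in this case.

If (F) holds, then $(\gL,h)\in Y$ for some $h$. Approximating the windows in
\eqref{sandwich} by regular ones gives $d^+\le\theta_H(W)$ and
$d^-\ge\theta_H(U)$. Propositions~\ref{lower} and \ref{upperbound} now show
that the three rates exist and have the stated values, and that
\begin{equation}\label{values}
   d^+=\theta_H(W),\qquad d^-=\theta_H(U),\qquad\ent(\XX)=\theta_H(D).
\end{equation}
The last claim follows from \eqref{sandwich}.
\end{proof}

For the remaining proofs, we need one observation on eigenfunctions.

\begin{lemma}\label{eigen}
Assume {\rm(F)}. If $(\gG,\xi)$ and $(\gG',\xi)$ lie in $\tilde\XX$, no
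continuous eigenfunction separates $\gG$ from $\gG'$.
\end{lemma}

\begin{proof}
Let $f$ be continuous with $f(\gG-t)=\chi(t)f(\gG)$, where
$\chi\in\widehat G$. The pseudo-metric $|\chi(s)-\chi(t)|$ on $L$ is
invariant and totally bounded. So, $\chi(s)=\chi'(s^\star)$ for a character
$\chi'$ of $H$. Then, $\tilde\chi((t,h)+\LL)=\overline{\chi(t)}\chi'(h)$
defines a character of $\TT$ with $\tilde\chi\circ\iota=\chi$. The function
$f(\gG)\overline{\tilde\chi(\xi)}$ is continuous and invariant, hence
constant on the support of the ergodic measure $\tilde\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
(i) $\Rightarrow$ (iv). This is the necessity part of \cite[Thm.~1]{BLM},
because the difference set of a Meyer set is uniformly discrete.

(iv) $\Rightarrow$ (ii). Since $c^+(S)\le|S\cap\gD|$, condition (F) holds.
For $h\in D$, the fibre $\pi^{-1}(h)$ meets both $C_0$ and $C_1$. By
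Lemma~\ref{eigen}, no set in this fibre is separated from all other
elements of $\XX$, and the same is true of its translates. Thus,
$q(G\times\pi^{-1}D)$ is a $\tilde\mu$-null set, and
$\theta_H(D)=\nu(\pi^{-1}D)=0$. Now use \eqref{values}.

(ii) $\Rightarrow$ (i). Condition (F) holds, and $\theta_H(D)=0$. Since
$\theta_H(W)\ge\nu(C_1)>0$, the set $U$ is not empty. So, $\overline U$ is a
regular window, with boundary inside $D$. As $L$ is countable, $\nu$-almost
every $(\gG,h)$ satisfies $(h+L^\star)\cap D=\varnothing$. By
Fact~\ref{flc}, we can choose such a point for which $\gG$ has dense orbit.
By \eqref{sandwich}, $\gG=\oplam(\overline U-h)$. This is a regular model
set whose window has no point of $L^\star$ on its boundary. It is therefore
repetitive, and its hull is $\XX$.

(ii) $\Leftrightarrow$ (iii). Under (iii), both $c^+$ and $c^-$ have rate
$d$, so $d^+=d^-$ by Theorem~\ref{rates}. Under (ii), $\gL$ has density
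$d:=d^+=d^-$. The variable in (iii) is at most
$c^+(S)-c^-(S)+\bigl|\,|\gL\cap S|-\lambda d\,\bigr|$, which has rate $0$.
\end{proof}

\section{Undecided sites, window boundaries and weak model sets}

\begin{proof}[Proof of Theorem~\ref{undecided}]
We first prove the converse of Lemma~\ref{eigen}. Let
$Z_0\subset\tilde\XX$ be a minimal set. It projects onto $\XX$. Its
translates in the $\TT$-coordinate are minimal sets that cover
$\XX\times\TT$, and any two of them are equal or disjoint. Let $\KK$ be the
closed subgroup of $\TT$ that stabilizes $Z_0$. The fibre of $Z_0$ over
$\gG$ is then a coset $p(\gG)\in\TT/\KK$. The map $p$ is equivariant and
has closed graph, so it is continuous. The continuous invariant map
$(\gG,\xi)\mapsto(\xi+\KK)-p(\gG)$ is constant on $\tilde\XX$, whence
$\tilde\XX=Z_0$. Characters of $\TT/\KK$, composed with $p$, are continuous
eigenfunctions. So, two sets that are not separated have the same fibre in
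$\tilde\XX$.

For $(\gG,h)\in Y$, the sets not separated from $\gG$ are thus exactly those
in $\pi^{-1}(h)$. A site $s$ lies in one of them if and only if
$h+s^\star\in W_1$, and is missing from one of them if and only if
$h+s^\star\in W_0$. Hence, $\partial\gG=\oplam(D-h)$. It follows that
$\partial\gG=t+\oplam(D-h)$ whenever $(\gG,(t,h)+\LL)\in\tilde\XX$.
Integration over $\TT$ gives the value $\theta_H(D)\,\theta_G(A)$, and
\eqref{values} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{boundary}]
In this proof, $H$, $W$ and the star map refer to the given CPS, with
$\dens(\LL)=1$. We may assume that $0\in\gL=\oplam(W)$. Clearly,
$d^+\le\theta_H(W)$ and $d^-\ge\theta_H(W^\circ)$. By Theorem~\ref{main}, it
suffices to prove equality in both.

Let $M$, $M^\pm$ and $R$ be as in Lemma~\ref{partition}. The closures of the
$\gL_i^\star$ cover $W$, so one of them has interior points. Thus,
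$\overline{R^\star}$ contains an open neighbourhood $O$ of $0$. If
$\gL\subset M$, then $M^+\supset\gL+R\supset\oplam(W^\circ+O)$. The open set
$W^\circ+O$ contains $W$, so $\dens(M^+)\ge\theta_H(W)$. If $M\subset\gL$,
then $M^-+R\subset\gL$. Hence, $(M^-)^\star$ lies in the compact subset
$\{h:h+O\subset W\}$ of $W^\circ$, and $\dens(M^-)\le\theta_H(W^\circ)$. Let
$\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
By Theorem~\ref{rates}, the condition means that $d^+=\dens(\mu)$. Under
(F), unfolding $\gG\mapsto\sum_{x\in\gG}\varphi(x)$ for
$\varphi\in C_{\mathrm c}(G)$ gives
\begin{equation}\label{mirsky}
   \dens(\mu)\;=\;\nu(C_1)\;\le\;\nu(\pi^{-1}W)\;=\;\theta_H(W)\;=\;d^+ .
\end{equation}
If $d^+=\dens(\mu)$, then (F) holds, and $C_1=\pi^{-1}(W)$ up to a null set.
Since $\nu$ is invariant and $L$ is countable, $\gG=\oplam(W-h)$ for
$\nu$-almost all $(\gG,h)$. So, $\mu$ is the Mirsky measure of $W$.

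Conversely, let $\mu$ be the Mirsky measure of a compact window $W'$ in some
CPS $(G,H',\LL')$. Then, $\dens(\mu)=\dens(\LL')\,\theta_{H'}(W')$. Some
element of $\XX$ with dense orbit has the form $t+\oplam(W'-h)$.
Approximating $W'$ from outside gives $d^+\le\dens(\mu)$. Thus, (F) holds,
and \eqref{mirsky} gives equality.
\end{proof}

\section{The periodic case and the limits of the theorem}\label{crystal}

\begin{theorem}
The system $\XX$ is the hull of a set with a lattice of periods if and only
if\/ $\sup_\lambda\liminf_n\EE\log_2N(S)<\infty$.
\end{theorem}

\begin{proof}
For such a hull, $\gX$ is finite. Conversely, the condition gives
$\ent(\XX)=0$, so $\XX$ is the hull of a regular model set
$\gL=\oplam(W')$ with $0\in\gL$. Consider the sets
$\gL-x=\oplam(W'-x^\star)$ with $x\in\gL$. If two of them are distinct,
their windows differ on a non-empty open set, and the sets differ with
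positive density. Any finite number of distinct ones therefore have
distinct traces on $S$, with probability tending to $1$ as first $n$ and
then $\lambda$ tend to infinity. Hence, there are only finitely many of
them. So, $\gL$ lies in finitely many cosets of its group of periods. This
group is thus relatively dense, and it is discrete as a subset of $\gD$.
\end{proof}

\begin{remark}
The assumption on the support cannot be omitted from Theorem~\ref{main}.
The hull of $2\ZZ\cup\{1\}$ in $\ZZ$ satisfies $N(S)\le|S|+2$, so its
entropy is $0$, but it is not minimal. Still, $N$ can only decrease on
passing to a subsystem. For an arbitrary point set dynamical system, zero
entropy therefore implies that every ergodic measure, other than the point
mass at $\varnothing$, is supported on the hull of a repetitive regular
model set.
\end{remark}

\begin{remark}
Commutativity cannot be omitted either. Let $\gG$ be the integer lattice in
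the real Heisenberg group, let $g=(\alpha,0,0)$ with $\alpha$ irrational,
and put $\gL=\gG\cup\gG g$. Its hull under left translation is a single
compact orbit, and there are only two sets $x^{-1}\gL$ with $x\in\gL$.
Hence, $N\le2$. However, $\gL^{-1}\gL$ contains $\gG\cup g^{-1}\gG g$. This
set is not uniformly discrete, because conjugation by $g$ shifts the central
coordinate by integer multiples of $\alpha$. So, $\gL$ is not contained in
any model set.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Auj}
J.-B.~Aujogue,
\textit{On embedding of repetitive Meyer multiple sets into model multiple
sets}, Ergodic Theory Dynam.\ Systems \textbf{36} (2016);
arXiv:1405.3013.

\bibitem{BHS}
M.~Baake, C.~Huck and N.~Strungaru,
\textit{On weak model sets of extremal density},
Indag.\ Math.\ \textbf{28} (2017) 3--31.

\bibitem{BJL}
M.~Baake, T.~J\"ager and D.~Lenz,
\textit{Toeplitz flows and model sets},
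Bull.\ London Math.\ Soc.\ \textbf{48} (2016) 691--698.

\bibitem{BLM}
M.~Baake, D.~Lenz and R.~V.~Moody,
\textit{Characterization of model sets by dynamical systems},
Ergodic Theory Dynam.\ Systems \textbf{27} (2007) 341--382;
arXiv:math/0511648.

\bibitem{BM}
M.~Baake and R.~V.~Moody,
\textit{Weighted Dirac combs with pure point diffraction},
J.\ reine angew.\ Math.\ \textbf{573} (2004) 61--94.

\bibitem{BFW}
V.~Bergelson, H.~Furstenberg and B.~Weiss,
\textit{Piecewise-Bohr sets of integers and combinatorial number theory},
in: \textit{Topics in Discrete Mathematics}, Springer, Berlin (2006),
pp.~13--37.

\bibitem{FGJO}
G.~Fuhrmann, E.~Glasner, T.~J\"ager and C.~Oertel,
\textit{Irregular model sets and tame dynamics},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{374} (2021); arXiv:1811.06283.

\bibitem{GJY}
F.~Garc\'ia-Ramos, T.~J\"ager and X.~Ye,
\textit{Mean equicontinuity, almost automorphy and regularity},
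Israel J.\ Math.\ \textbf{243} (2021); arXiv:1908.05207.

\bibitem{Hru}
E.~Hrushovski,
\textit{Stable group theory and approximate subgroups},
J.\ Amer.\ Math.\ Soc.\ \textbf{25} (2012) 189--243.

\bibitem{HR}
C.~Huck and C.~Richard,
\textit{On pattern entropy of weak model sets},
Discrete Comput.\ Geom.\ \textbf{54} (2015) 741--757.

\bibitem{KS}
J.~Kellendonk and L.~Sadun,
\textit{Conjugacies of model sets},
Discrete Contin.\ Dyn.\ Syst.\ \textbf{37} (2017); arXiv:1406.3851.

\bibitem{KR}
G.~Keller and C.~Richard,
\textit{Dynamics on the graph of the torus parametrization},
Ergodic Theory Dynam.\ Systems \textbf{38} (2018); arXiv:1511.06137.

\bibitem{Kon}
J.~Konieczny,
\textit{Characterisation of Meyer sets via the Freiman--Ruzsa theorem},
arXiv:2103.02289.

\bibitem{Kus}
A.~G.~Kushnirenko,
\textit{On metric invariants of entropy type},
Russian Math.\ Surveys \textbf{22} (1967), no.~5, 53--61.

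\bibitem{LM}
J.-Y.~Lee and R.~V.~Moody,
\textit{A characterization of model multi-colour sets},
Ann.\ Henri Poincar\'e \textbf{7} (2006) 125--143.

\bibitem{LRS}
D.~Lenz, C.~Richard and N.~Strungaru,
\textit{Which Meyer sets are regular model sets? A characterization via
almost periodicity}, arXiv:2410.22536.

\bibitem{LO}
N.~Lev and A.~Olevskii,
\textit{Quasicrystals and Poisson's summation formula},
Invent.\ Math.\ \textbf{200} (2015) 585--606.

\bibitem{Meyer}
Y.~Meyer,
\textit{Algebraic Numbers and Harmonic Analysis},
North-Holland, Amsterdam (1972).

\bibitem{Moo}
R.~V.~Moody,
\textit{Uniform distribution in model sets},
Canad.\ Math.\ Bull.\ \textbf{45} (2002) 123--130.

\bibitem{Sch}
M.~Schlottmann,
\textit{Generalized model sets and dynamical systems},
in: \textit{Directions in Mathematical Quasicrystals},
CRM Monograph Series, vol.~13, AMS, Providence, RI (2000), pp.~143--159.

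\bibitem{Tal82}
M.~Talagrand,
\textit{Closed convex hull of set of measurable functions,
Riemann-measurable functions and measurability of translations},
Ann.\ Inst.\ Fourier \textbf{32} (1982), no.~1, 39--69.

\bibitem{Tal87}
M.~Talagrand,
\textit{The Glivenko--Cantelli problem},
Ann.\ Probab.\ \textbf{15} (1987) 837--870.

\bibitem{VC}
V.~N.~Vapnik and A.~Ya.~Chervonenkis,
\textit{On the uniform convergence of relative frequencies of events to
their probabilities}, Theory Probab.\ Appl.\ \textbf{16} (1971) 264--280.

\end{thebibliography}
\end{document}
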